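\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\Q{\mathcal{Q}}
\def\A{\mathcal{A}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\d{\,\mathrm{d}}
\def\zs{z_{\mathrm{s}}}
\def\rs{\varrho_{\mathrm{s}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp rates of convergence to equilibrium]{Sharp rates of convergence to equilibrium for critical and subcritical solutions of the Becker-D\"oring equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from above and from below the distance to equilibrium of every solution of the Becker-D\"oring equations whose mass is at most the critical one, for the usual coefficients with sublinear growth. The bounds are explicit in the tail of the initial datum, with constants that depend only on the coefficients and the mass. At the critical mass, where no rate seems to have been known, rapidly decaying data converge exponentially or at a stretched exponential rate, whose exponent we determine. Below the critical mass, we replace the exponential moment required by Ca\~nizo and Lods \cite{CL13} with a condition that is necessary and sufficient for exponential convergence. In both regimes we find the exact algebraic rates. The proof combines an entropy estimate for the excess of monomers with a Volterra equation driven by a birth and death chain.

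\medskip
\noindent{\small\textsc{Keywords:} Becker-D\"oring equations, critical mass, rate of convergence, birth and death chain, Volterra equation.}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Becker-D\"oring equations}

In the Becker-D\"oring model of nucleation, clusters change size by capturing or releasing one particle at a time. The concentrations $c_i(t)\ge0$ of clusters made of $i$ particles satisfy
\begin{equation}\label{eq:BD}
\frac{\mathrm{d}}{\mathrm{d}t}c_i=W_{i-1}-W_i\quad(i\ge2),\qquad
\frac{\mathrm{d}}{\mathrm{d}t}c_1=-W_1-\sum_{k\ge1}W_k,
\end{equation}
where $W_i=a_ic_1c_i-b_{i+1}c_{i+1}$ and the coefficients $a_i$, $b_{i+1}$ ($i\ge1$) are positive. We measure sequences in the \emph{mass norm} $\|x\|=\sum_i i|x_i|$. As in \cite{BCP86}, a solution is a nonnegative sequence of continuous functions, locally bounded in this norm, that satisfies \eqref{eq:BD} in integral form. If $a_i=O(i)$, every datum of finite mass gives rise to a global solution. Every solution conserves its \emph{mass} $\varrho=\|c(t)\|$; see \cite[Section 2]{BCP86}.

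Set $Q_1=1$ and $Q_{i+1}=a_iQ_i/b_{i+1}$. Let $\zs$ be the radius of convergence of $\sum iQ_iz^i$, and let $\rs=\sum iQ_i\zs^i$ be the \emph{critical mass}. For each finite $\varrho\in(0,\rs]$ there is exactly one $z\le\zs$ such that the equilibrium
\[
\Q_i:=Q_iz^i
\]
has mass $\varrho$. It satisfies the detailed balance relation
\begin{equation}\label{eq:DB}
a_iz\Q_i=b_{i+1}\Q_{i+1}\qquad(i\ge1).
\end{equation}
A solution is \emph{subcritical} if $\varrho<\rs$ and \emph{critical} if $\varrho=\rs$. In both cases $\|c(t)-\Q\|\to0$, under mild conditions on the coefficients \cite{BCP86,BC88}. We are interested in the speed of this convergence.

We shall use the relative free energy and its dissipation,
\[
H(c)=\sum_{i\ge1}\Q_i\,\varphi(c_i/\Q_i),\qquad
D(c)=\sum_{i\ge1}W_i\log\frac{a_ic_1c_i}{b_{i+1}c_{i+1}},
\]
where $\varphi(r)=r\log r-r+1$. By \cite[Theorem 4.7]{BCP86}, if $a_i,b_i=O(i/\log i)$ and $Q_i^{1/i}$ is bounded above and away from zero, then every solution of mass $\varrho$ satisfies
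\begin{equation}\label{eq:H}
H(c(t))+\int_0^tD(c(s))\d s=H(c(0))\qquad(t\ge0).
\end{equation}

\subsection{Typical coefficients}

Two families of coefficients are in common use (see \cite{Pen89,N03,CL13}). Both have $a_i=i^\alpha$, and
\begin{equation}\label{eq:typical}
b_i=a_i\big(\zs+q\,i^{\mu-1}\big)\qquad\text{or}\qquad
b_i=\zs\, a_{i-1}\exp\big(\sigma i^\mu-\sigma(i-1)^\mu\big),
\end{equation}
with $\zs,q,\sigma>0$ and $0<\mu<1$. We write $x_i\asymp y_i$ when $x_i/y_i$ stays between two positive constants. For both families $b_{i+1}/a_i-\zs\asymp i^{\mu-1}$ for large $i$. This leads to the following assumption, which is in force throughout the paper.

\begin{hyp}\label{hyp}
There are $0\le\alpha<1$ and $0<\gamma\le1$ such that
\[
a_i\asymp i^\alpha,\qquad \frac{b_{i+1}}{a_i}-z\asymp i^{\gamma-1}\qquad\text{for all large } i.
\]
\end{hyp}

The coefficients \eqref{eq:typical} with $0\le\alpha<1$ satisfy it for every $\varrho\in(0,\rs]$, with
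\[
\gamma=1\ \text{ if }\varrho<\rs,\qquad\gamma=\mu\ \text{ if }\varrho=\rs.
\]
More generally, it holds with $\gamma=1$ at every subcritical mass if $a_i\asymp i^\alpha$ and $Q_i/Q_{i+1}\to\zs\in(0,\infty)$. It implies $b_i\asymp i^\alpha$ and, by Lemma \ref{lem:sums}, the conditions for \eqref{eq:H}. Two exponents will appear constantly:
\begin{equation}\label{eq:exponents}
p:=2-\alpha-\gamma,\qquad\theta:=\min\{1,\gamma/p\}.
\end{equation}
For subcritical solutions $p=1-\alpha$ and $\theta=1$.

\subsection{Main results}

Earlier work on rates concerns subcritical solutions. For data with $\sum e^{\nu i}c_i(0)<\infty$, Jabin and Niethammer \cite{JN03} obtained the rate $\exp(-\lambda t^{1/3})$, and Ca\~nizo and Lods \cite{CL13} proved exponential convergence. Murray and Pego \cite{MP16} obtained algebraic rates for small perturbations with finite polynomial moments. In \cite{MP17} they showed that, for the linearized equation, a perturbation located at size $L$ persists for a time of order at least $L^{1-\alpha}$.

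Ca\~nizo, Einav and Lods \cite{CEL17,CEL19} proved exponential convergence without an exponential moment when $a_i\asymp i$. For $\alpha<1$ they showed that $H(c(t))=O(t^{-k/(1-\alpha)})$ for data with a finite moment of suitable order $1+k$, and asked whether this is optimal. Through Pinsker's inequality it controls the distance to equilibrium with half that exponent. Conlon and Schlichting \cite{CS19} have similar results for a continuous analogue.

At the critical mass, it was found in \cite{CL13} that for \eqref{eq:typical} the linearized operator has a spectral gap in $\ell^2(\Q)$ exactly when $\alpha\ge2(1-\mu)$. For the nonlinear equation, the survey \cite[Section 2.2.2]{HY17} lists the critical case as open, and we know of no later result.

Our bounds involve the initial datum only through its \emph{tail}
\[
m(L):=\sum_{i>L}i\,c_i(0).
\]
For $L,t>0$ we define a time scale and its inverse by
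\begin{equation}\label{eq:ell}
\tau(L):=\frac{L^{1-\alpha}}{L^{\gamma-1}+m(L)},\qquad
\ell(t):=\sup\{L>0:\ \tau(L)\le t\}.
\end{equation}
One always has $t^{1/p}\le\ell(t)<\infty$. For large $t$, $\ell(t)\asymp t^{1/p}$ if $m(L)=O(L^{\gamma-1})$, and in particular for all subcritical solutions.

\begin{thm}[\textbf{Two-sided estimate}]\label{thm:main}
Assume Hypothesis \ref{hyp}. There are $C,\lambda>0$, depending only on the coefficients and on $\varrho$, such that every solution of \eqref{eq:BD} with mass $\varrho$ satisfies, for all $t\ge1$,
\begin{align}
\|c(t)-\Q\|&\le C\min\Big\{m\big(\ell(t)/C\big),\ \frac{\ell(t)^{1-\alpha}}{t}\Big\}+Ce^{-\lambda t^\theta},\label{eq:upper}\\
\|c(t)-\Q\|&\ge\frac1C\,m\big(C\ell(t)\big)-Ce^{-\lambda t^\theta}.\label{eq:lower}
\end{align}
\end{thm}

No moment beyond the mass is assumed, and the datum need not be close to equilibrium. The two bounds identify the data that converge at a given speed.

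\begin{cor}\label{cor:rates}
Assume Hypothesis \ref{hyp} and let $c$ be a solution with mass $\varrho$.
\begin{enumerate}
\item Let $0<\beta\le\theta$. Then $\|c(t)-\Q\|=O(e^{-\lambda t^\beta})$ for some $\lambda>0$ if and only if $\sum_i\exp(\nu i^{\beta p})c_i(0)<\infty$ for some $\nu>0$.
\item Let $k>0$ and
\[
r=\frac{k}{1-\alpha+\min\{k,1-\gamma\}}.
\]
Then $\|c(t)-\Q\|=O(t^{-r})$ if and only if $m(L)=O(L^{-k})$. If $m(L)\asymp L^{-k}$ for large $L$, then $\|c(t)-\Q\|\asymp t^{-r}$ for large $t$.
\end{enumerate}
\end{cor}

Thus a subcritical solution converges exponentially if and only if
\[
\sum_i\exp(\nu i^{1-\alpha})\,c_i(0)<\infty\qquad\text{for some }\nu>0,
\]
and its algebraic rate is $t^{-k/(1-\alpha)}$. The exponent found in \cite{CEL17} therefore holds for the distance itself. It is also optimal for $H$ (Remark \ref{rem:H}). At the critical mass the formula for $r$ changes at $k=1-\gamma$. Heavier tails hold enough mass to deplete the monomers, and this speeds up their own evaporation.

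When $\theta<1$, the last term in \eqref{eq:upper} cannot be improved, even for compactly supported data.

\begin{thm}[\textbf{Optimality at the critical mass}]\label{thm:opt}
Assume Hypothesis \ref{hyp} with $\gamma<1$. There is $\Lambda>0$, depending only on the coefficients, with the following property. If $c$ is a critical solution and $L^{-\gamma}\log m(L)\to-\infty$ as $L\to\infty$, then
\[
\|c(t)-\Q\|\ge\exp(-\Lambda t^{\gamma/p})\qquad\text{for all large }t.
\]
\end{thm}

For the coefficients \eqref{eq:typical}, consider a critical solution whose datum has an exponential moment, as in \cite{CL13}. If $\alpha\ge2(1-\mu)$, it converges exponentially. If $\alpha<2(1-\mu)$, then for large $t$
\[
e^{-\Lambda t^\theta}\le\|c(t)-\Q\|\le Ce^{-\lambda t^\theta},\qquad\theta=\frac{\mu}{2-\alpha-\mu}<1.
\]
The four physical cases listed in \cite{CL13} give the following values.
\begin{center}
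\begin{tabular}{lccc}
Kinetics & $\alpha$ & $\mu$ & $\theta$\\ \hline
diffusion-limited, 3-D & $1/3$ & $2/3$ & $2/3$\\
diffusion-limited, 2-D & $0$ & $1/2$ & $1/3$\\
interface-reaction-limited, 3-D & $2/3$ & $2/3$ & $1$\\
interface-reaction-limited, 2-D & $1/2$ & $1/2$ & $1/2$
\end{tabular}
\end{center}

Sharpness here refers to the exponents and to the classes of data; we do not optimize $C$ or $\lambda$. In particular, for subcritical data with an exponential moment, \cite{CL13} also relates $\lambda$ to the spectral gap, uses an exponentially weighted norm, and allows $a_i$ that are not of power type. We do not address these points.

\subsection{Method of proof}

Let $u(t)=c_1(t)-z$. Once $u$ is known, the equations for $i\ge2$ are linear and describe a birth and death chain. A cluster of large size $L$ shrinks at a speed of order $L^\alpha(L^{\gamma-1}-u)$. Since $-u$ should be comparable to the mass still held in large clusters, one expects a lifetime of order $\tau(L)$.

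At the critical mass, any positive value of $u$, however small, makes the largest clusters grow. A spectral gap cannot absorb this effect. We show instead that the positive part $u_+$ belongs to $L^r(0,\infty)$, for an exponent $r$ small enough that the accumulated growth is negligible on the relevant scales. This gives uniform extinction estimates for the chain. Conservation of mass then becomes a Volterra equation for $u$. Its limiting kernel is completely monotone, so the resolvent is controlled without locating any spectrum.

Several ingredients have precedents. That the dissipation penalizes large values of $c_1$ goes back to \cite{JN03}. Hardy's inequality was brought to this problem in \cite{CL13}, and interpolation between weighted inequalities and moments is used in \cite{CEL17}. The system with constant $c_1$ was studied in \cite{Pen89,Kr93}. Comparison arguments for prescribed $c_1(t)$ appear in \cite{CEL19}, and the backward equation is used in \cite{CS19}. The time scale $L^p$ is familiar from coarsening \cite{Pen97,N03}. The facts we use on Volterra equations are classical \cite{GLS90}.

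Section \ref{sec:entropy} contains the estimate of $u_+$, Section \ref{sec:chain} the study of the chain, and Section \ref{sec:nonlinear} the proofs of the main results. Two appendices collect auxiliary estimates.

Unless stated otherwise, $C$ and $\kappa$ denote large and small positive constants that depend only on the coefficients and on $\varrho$. They may change from line to line, while numbered constants are fixed. We write $u_\pm=\max\{\pm u,0\}$ and $(f*g)(t)=\int_0^tf(t-s)g(s)\d s$.

\section{The excess of monomers}\label{sec:entropy}

\begin{lem}\label{lem:functional}
Let $c$ be a nonnegative sequence of mass $\varrho$, and let $u=c_1-z$. Then
\begin{equation}\label{eq:Hbounds}
\kappa u^2\le H(c)\le C\|c-\Q\|.
\end{equation}
If $u\ge0$, then also
\begin{equation}\label{eq:Dbounds}
u^2\le CD(c),\qquad H(c)\le CD(c)^\vartheta,\qquad\text{where }\ \vartheta:=\frac{1-\gamma}{p+1-\gamma}.
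\end{equation}
\end{lem}

\begin{proof}
Put $f_i=\sqrt{c_i/\Q_i}$. We have $(f-1)^2\le\varphi(f^2)\le C(f-1)^2\log(2+f)$ for $f\ge0$. Moreover $\log(2+f_i)\le Ci^\gamma$, by $c_i\le\varrho$ and \eqref{eq:Qsize}. Hence
\begin{equation}\label{eq:Hf}
(\sqrt{c_1}-\sqrt z)^2\le H(c)\le C\sum_i i^\gamma\Q_i(f_i-1)^2.
\end{equation}
Since $\Q_i(f_i-1)^2\le|c_i-\Q_i|$, this gives \eqref{eq:Hbounds}.

Now let $u\ge0$, so that $f_1\ge1$, and put $g_j=f_1f_j-f_{j+1}$. By \eqref{eq:DB} and the inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$,
\[
D(c)\ge4z\sum_ja_j\Q_jg_j^2.
\]
As $f_1\ge1$, we have $1-f_i\le\sum_{j<i}(f_j-f_{j+1})\le\sum_{j<i}|g_j|$. The sequences $c$ and $\Q$ have the same mass, and $1-f^2\le2(1-f)$. Using \eqref{eq:tailsum} and then the Cauchy-Schwarz inequality, we get
\[
u=\sum_{i\ge2}i\Q_i(1-f_i^2)\le2\sum_j|g_j|\sum_{i>j}i\Q_i\le C\sum_jj^2\Q_j|g_j|\le C\sqrt{D(c)}.
\]
This is the first bound in \eqref{eq:Dbounds}.

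Next, $f_{j+1}-f_j=(f_1-1)f_j-g_j$ and $0\le f_1-1\le u/(2z)$. Therefore
\[
\sum_ja_j\Q_j(f_{j+1}-f_j)^2\le Cu^2\sum_ja_jc_j+CD(c)\le CD(c).
\]
Hardy's inequality \eqref{eq:Hardy}, together with $(f_1-1)^2\le CD(c)$, yields
\[
\sum_ii^{\gamma-p}\Q_i(f_i-1)^2\le CD(c).
\]
On the other hand, $\sum i\Q_i(f_i-1)^2\le2\varrho$. Since $\gamma=\vartheta(\gamma-p)+(1-\vartheta)$, H\"older's inequality in \eqref{eq:Hf} gives the second bound.
\end{proof}

\begin{prp}\label{prp:uplus}
There are $C_0>0$ and $\omega\in(0,1/2]$, with $p\,\omega<1-\alpha$, such that for every solution of mass $\varrho$ the function $u=c_1-z$ satisfies
\begin{equation}\label{eq:uplus}
\int_s^tu_+\le C_0(t-s)^\omega\qquad(0\le s\le t).
\end{equation}
\end{prp}

\begin{proof}
Note that $H(c(0))\le C$ by \eqref{eq:Hbounds}. If $\gamma=1$, then \eqref{eq:H} and \eqref{eq:Dbounds} give $\int_0^\infty u_+^2\le C$, and we take $\omega=1/2$.

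Let $\gamma<1$. Since $\alpha<1$, we have $p>1-\gamma$. We can thus choose $r$ with
\[
1<2(1-\vartheta)=\frac{2p}{p+1-\gamma}<r<\min\Big\{2,\frac p{1-\gamma}\Big\}.
\]
Then $\xi:=(1-r/2)/\vartheta$ lies in $(0,1)$. At times when $u>0$ we have $H>0$, and \eqref{eq:Dbounds} gives $u^r\le CD^{r/2}\le CDH^{-\xi}$. Since $H$ is absolutely continuous with $H'=-D$,
\[
\int_0^\infty u_+^r\le\frac{C}{1-\xi}H(c(0))^{1-\xi}\le C.
\]
H\"older's inequality gives \eqref{eq:uplus} with $\omega=1-1/r$. Finally, $\omega<1-(1-\gamma)/p=(1-\alpha)/p$.
\end{proof}

\section{The birth and death chain}\label{sec:chain}

\subsection{The chain and its moments}

In this section $u:[0,\infty)\to[-z,\varrho]$ is any continuous function satisfying \eqref{eq:uplus}. The choice $u\equiv0$ is allowed, and no constant depends on $u$. Let $X_t$ be the Markov chain on $\{1,2,\dots\}$ that is absorbed at $1$ and has generator
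\[
(\A_t\phi)_i=a_i(z+u(t))(\phi_{i+1}-\phi_i)+b_i(\phi_{i-1}-\phi_i)\qquad(i\ge2).
\]
We write $\PP_{s,i}$ and $\EE_{s,i}$ when $X_s=i$. The chain is dominated by a pure birth process with linear rates. Hence it does not explode, all its moments are finite, and Dynkin's formula holds for sequences of polynomial growth.

It is convenient to use the coordinate $y_i=\sum_{j<i}1/a_j$. It satisfies $y_1=0$ and, for $i\ge2$,
\begin{equation}\label{eq:y}
y_i\asymp i^{1-\alpha},\qquad(\A_ty)_i=u(t)-\delta_i,\qquad\delta_i:=\frac{b_i}{a_{i-1}}-z.
\end{equation}
Here $|\delta_i|\le Ci^{\gamma-1}$ for all $i\ge2$, and $\delta_i\ge\kappa i^{\gamma-1}$ for large $i$. When the chain is at $i$, the jumps of $y(X)$ have size at most $Ci^{-\alpha}$ and occur at rate at most $Ci^\alpha$.

\begin{lem}\label{lem:moment}
For $s\le t$ and $i\ge1$, $\ (\EE_{s,i}X_t^2)^{1/2}\le C\big(i+(t-s)^{1/p}\big)$.
\end{lem}

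\begin{proof}
Fix an integer $n\ge2/(1-\alpha)$. For $j\ge2$ we have $j^{-\alpha}\le Cy_j/j$, so Taylor's formula gives
\[
(\A_ty^n)_j\le ny_j^{n-1}(u-\delta_j+C/j)\le nu_+y_j^{n-1}+C.
\]
The last step uses $\delta_j\ge C/j$ for large $j$. By Dynkin's formula, $\Psi=\sup_{r\in[s,t]}\EE_{s,i}\,y(X_r)^n$ satisfies
\[
\Psi\le y_i^n+C(t-s)+nC_0(t-s)^\omega\,\Psi^{1-1/n}.
\]
Both $1/n$ and $\omega$ are at most $(1-\alpha)/p$, so $\Psi^{1/n}\le C(i+(t-s)^{1/p})^{1-\alpha}$. Since $n(1-\alpha)\ge2$, Jensen's inequality concludes the proof.
\end{proof}

\subsection{Extinction and survival}

\begin{lem}[\textbf{Extinction}]\label{lem:ext}
There is $\kappa_1\in(0,1)$ with the following property. Let $L\ge1$, $i\le\kappa_1L$ and $0\le t-s\le L^p$. Suppose that either
\begin{enumerate}
\item[(a)] $\beta=p$ and $t-s=L^p$, or
\item[(b)] $\beta=1-\alpha$ and $\int_s^tu_-\ge L^{1-\alpha}$.
\end{enumerate}
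Then $\PP_{s,i}(X_t\ne1)\le C\exp(-\kappa L^{\min\{\gamma,\beta\}})$.
\end{lem}

\begin{proof}
We may assume that $i\ge2$ and that $L$ is large. Define
\[
w_j=\frac1{z\Q_j}\sum_{k>j}k^{\beta-p}\Q_k,\qquad\phi_j=\sum_{k<j}\frac{w_k}{a_k}.
\]
By \eqref{eq:tailsum}, $w_j\asymp j^{\beta+\alpha-1}$, and so $\phi_j\asymp j^\beta$ for $j\ge2$. By \eqref{eq:DB},
\[
(\A_r\phi)_j=(z+u)w_j-\frac{z\Q_{j-1}}{\Q_j}w_{j-1}=uw_j-j^{\beta-p}\qquad(j\ge2).
\]

Let $\eta=\eta_0\min\{1,L^{\gamma-\beta}\}$, with $\eta_0$ a small constant. For $2\le j\le L$ we have $\eta\le\eta_0j^{\gamma-\beta}$. The jumps of $\eta\phi$ from $j$ are then at most $C\eta j^{\beta-1}\le1$ in size. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
e^{-\eta\phi_j}(\A_re^{\eta\phi})_j\le\eta\big(uw_j-j^{\beta-p}\big)+C\eta^2j^{\alpha+2\beta-2}
\le\eta\big(uw_j-\tfrac12j^{\beta-p}\big),
\]
provided $\eta_0$ is small enough. Since $1-\alpha\le\beta\le p$, the right hand side is at most $-\eta h(r)$, where
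\[
h(r)=\kappa u_-(r)+\tfrac12L^{\beta-p}-CL^{\beta+\alpha-1}u_+(r).
\]
Let $\zeta$ be the first exit time from $[2,L]$. It follows that
\[
Z_r=\exp\Big(\eta\phi(X_{r\wedge\zeta})+\eta\int_s^{r\wedge\zeta}h\Big)
\]
is a supermartingale, with $Z_s\le\exp(C\eta\kappa_1^\beta L^\beta)$.

By \eqref{eq:uplus}, the term with $u_+$ contributes at most $CL^{\beta+\alpha-1+p\omega}=o(L^\beta)$ to the integral of $h$. On the event $\{X_t\ne1\}$ there are two possibilities. If $\zeta\le t$, then $X_\zeta>L$ and $\phi(X_\zeta)\ge\kappa L^\beta$. If $\zeta>t$, then by (a) or (b) the first two terms of $h$ have integral at least $\kappa L^\beta$. So $Z_t\ge\exp(\kappa\eta L^\beta/2)$ on this event, for large $L$. We choose $\kappa_1$ small and apply Markov's inequality, noting that $\eta L^\beta=\eta_0L^{\min\{\gamma,\beta\}}$.
\end{proof}

Set $\chi_1=0$ and $\chi_j=j$ for $j\ge2$. The mean size of a cluster, counted only while it survives, is
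\[
\Phi_i(s,t):=\EE_{s,i}\,\chi(X_t).
\]
It is nondecreasing in $i$. Indeed, two independent copies of the chain cannot cross without meeting, and we may merge them when they meet.

\begin{cor}\label{cor:Phi}
There is $\lambda_1>0$ such that, with $E(t):=\exp(-\lambda_1t^\theta)$, for all $s\le t$ and $L\ge1$,
\begin{align}
\Phi_i(s,t)&\le CE(t-s)^2&&\text{if }i\le\kappa_1(t-s)^{1/p},\label{eq:Phi1}\\
\Phi_i(s,t)&\le C/L&&\text{if }i\le\kappa_1L\text{ and }\textstyle\int_s^tu_-\ge L^{1-\alpha},\label{eq:Phi2}\\
\Phi_i(s,t)&\le Ci&&\text{for all }i,\label{eq:Phi3}\\
\sum_jj\Q_j\Phi_j(s,t)&\le CE(t-s)^2.\label{eq:Phi4}
\end{align}
\end{cor}

\begin{proof}
We have $\Phi_i^2\le\EE_{s,i}X_t^2\cdot\PP_{s,i}(X_t\ne1)$. Lemma \ref{lem:moment} and case (a) of Lemma \ref{lem:ext} give \eqref{eq:Phi1}, because $\min\{\gamma,p\}=p\theta$. Case (b) gives \eqref{eq:Phi2} when $t-s\le L^p$; otherwise \eqref{eq:Phi2} follows from \eqref{eq:Phi1}. The bound \eqref{eq:Phi3} follows from \eqref{eq:Phi1} for $i\le\kappa_1(t-s)^{1/p}$, and from Lemma \ref{lem:moment} for larger $i$. For \eqref{eq:Phi4}, split the sum at $\kappa_1(t-s)^{1/p}$ and use \eqref{eq:Phi1}, \eqref{eq:Phi3} and \eqref{eq:Qsize}, decreasing $\lambda_1$ if necessary.
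\end{proof}

From now on we write $V(t):=\int_0^tu_-$.

\begin{lem}[\textbf{Survival}]\label{lem:surv}
There is $\kappa_2\in(0,1)$ such that, if $i\ge2$, $t\le\kappa_2i^p$ and $V(t)\le\kappa_2i^{1-\alpha}$, then
\[
\PP_{0,i}\big(X_s\ge\max\{2,\kappa_2i\}\text{ for all }s\le t\big)\ge\tfrac12.
\]
\end{lem}

\begin{proof}
Let $\zeta$ be the first time at which $y(X)\le y_i/2$. Before $\zeta$ we have $X\ge\max\{2,\kappa i\}$. Hence the martingale
\[
M_t=y(X_{t\wedge\zeta})-y_i-\int_0^{t\wedge\zeta}\big(u(s)-\delta(X_s)\big)\d s
\]
satisfies $\EE_{0,i}M_t^2\le Cti^{-\alpha}\le C\kappa_2i^{-\gamma}y_i^2$. If $\kappa_2$ is small, then on $\{\zeta\le t\}$
\[
M_t\le-y_i/2+V(t)+Cti^{\gamma-1}\le-y_i/4.
\]
Chebyshev's inequality gives $\PP_{0,i}(\zeta\le t)\le C\kappa_2\le1/2$.
\end{proof}

\subsection{The Volterra kernel}

On sequences $x=(x_j)_{j\ge2}$ we define
\begin{gather*}
(\A_t^*x)_j=(z+u(t))\big(a_{j-1}x_{j-1}\mathbf 1_{j\ge3}-a_jx_j\big)+b_{j+1}x_{j+1}-b_jx_j,\\
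(U(t,s)x)_j=\sum_{i\ge2}x_i\,\PP_{s,i}(X_t=j).
\end{gather*}
By \eqref{eq:Phi3}, $\|U(t,s)x\|\le C\|x\|$.

Suppose that $x$ and $g$ have continuous components, are locally bounded in the mass norm, and satisfy $x'=\A_t^*x+g$ componentwise. Then
\begin{equation}\label{eq:Duhamel}
x(t)=U(t,s)x(s)+\int_s^tU(t,r)g(r)\d r.
\end{equation}
Indeed, the right hand side solves the same equation by Kolmogorov's forward equation. The difference $v$ of the two sides thus satisfies
\[
\sum_{j=2}^n|v_j(t)|\le\int_s^tb_{n+1}|v_{n+1}|=O(n^{\alpha-1}),
\]
and so it vanishes.

For $j\ge2$ and $s\le t$, set
\begin{gather*}
S_j(s)=a_{j-1}\Q_{j-1}-a_j\Q_j+a_1(z+u(s))\mathbf 1_{j=2},\\
K(t,s)=\sum_{j\ge2}S_j(s)\Phi_j(s,t).
\end{gather*}
When $u\equiv0$ we denote these by $S^0$ and $K_0(t-s)$.

\begin{prp}\label{prp:K}
For all $s\le t$,
\begin{gather}
0\le K(t,s)\le CE(t-s)^2,\qquad\|U(t,s)S(s)\|\le CE(t-s)^2,\label{eq:K1}\\
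|K(t,s)-K_0(t-s)|\le C(1+t-s)^{1+2/p}\sup_{[s,t]}|u|.\label{eq:K2}
\end{gather}
Moreover, the solution $R$ of $R+K_0*R=K_0$ satisfies $0\le R\le K_0\le CE^2$.
\end{prp}

\begin{proof}
Since $|S_j|\le Cj\Q_j$, the upper bounds in \eqref{eq:K1} follow from \eqref{eq:Phi4}. Summation by parts and the monotonicity of $\Phi_j$ give
\[
K(t,s)=a_1(z+u(s))\Phi_2+\sum_{j\ge1}a_j\Q_j(\Phi_{j+1}-\Phi_j)\ge0.
\]
In particular $K_0(0)>0$.

To prove \eqref{eq:K2}, let $x^0(r)$ be the evolution of $S^0$ from time $s$ with $u$ replaced by $0$. Lemma \ref{lem:moment} gives $\sum j^2|x^0_j(r)|\le C(1+r-s)^{2/p}$. The difference $v(r)=U(r,s)S(s)-x^0(r)$ satisfies $\|v(s)\|\le C|u(s)|$ and $v'=\A_r^*v+g$, where
\[
\|g(r)\|\le C|u(r)|\sum_jj^2|x_j^0(r)|.
\]
Now apply \eqref{eq:Duhamel} and note that $K(t,s)-K_0(t-s)=\sum jv_j(t)$.

Finally take $u\equiv0$, and write $\A$ for the generator. By \eqref{eq:DB}, the transition semigroup $P_t$ of the chain killed at $1$ is a strongly continuous semigroup of self-adjoint contractions on $\ell^2(\{2,3,\dots\},\Q)$. Both $\chi$ and $\A\chi$ belong to this space. By Dynkin's formula, $\chi$ is then in the domain of the generator of $P_t$. Relation \eqref{eq:DB} also gives $S_j^0=-z^{-1}\Q_j(\A\chi)_j$ for all $j\ge2$. By the spectral theorem,
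\[
K_0(t)=z^{-1}\langle-\A\chi,P_t\chi\rangle_{\ell^2(\Q)}=\int_{[0,\infty)}e^{-\xi t}\,\nu(\mathrm{d}\xi)
\]
for a finite, nonzero, positive measure $\nu$ with finite first moment. Thus $K_0$ is positive, nonincreasing, log-convex and $C^1$ on $[0,\infty)$, and Lemma \ref{lem:resolvent} applies.
\end{proof}

\section{Rates of convergence for the Becker-D\"oring equations}\label{sec:nonlinear}

\subsection{An equation for the monomer density}

Let $c$ be a solution of mass $\varrho$ and let $u=c_1-z$. By Proposition \ref{prp:uplus}, the results of Section \ref{sec:chain} apply. We let $U(t,s)$ act on the components $j\ge2$ of a sequence.

The sequence $(c_j)_{j\ge2}$ solves $c'=\A_t^*c+a_1c_1^2\mathbf 1_{j=2}$. Hence
\begin{equation}\label{eq:crep}
c_j(t)=(U(t,0)c(0))_j+\int_0^ta_1c_1(s)^2\,\PP_{s,2}(X_t=j)\d s\qquad(j\ge2).
\end{equation}
By \eqref{eq:DB}, the sequence $x=(c_j-\Q_j)_{j\ge2}$ solves $x'=\A_t^*x+uS$. Hence
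\begin{equation}\label{eq:xrep}
x(t)=U(t,0)x(0)+\int_0^tu(s)\,U(t,s)S(s)\d s.
\end{equation}
Define
\[
F(t)=\|U(t,0)c(0)\|=\sum_{i\ge2}c_i(0)\Phi_i(0,t),\qquad F^{\Q}(t)=\|U(t,0)\Q\|.
\]
Thus $F(t)$ is the mass carried at time $t$ by the clusters that have survived since time $0$. By \eqref{eq:Phi4}, $F^\Q\le CE^2$.

Conservation of mass says that $u=-\sum_{j\ge2}jx_j$. So \eqref{eq:xrep} gives
\begin{equation}\label{eq:Volterra}
u(t)=-F(t)+F^\Q(t)-\int_0^tK(t,s)u(s)\d s.
\end{equation}
From \eqref{eq:Volterra}, \eqref{eq:xrep} and \eqref{eq:K1} we obtain three inequalities, of which the first two use $K\ge0$:
\begin{align}
u_-&\le F+CE^2*u_+,\label{eq:M1}\\
F&\le CE^2+u_-+CE^2*u_-,\label{eq:M2}\\
\|c-\Q\|&\le|u|+F+CE^2+CE^2*|u|.\label{eq:M3}
\end{align}

\subsection{The mass of the surviving clusters}

We first record some properties of \eqref{eq:ell}. The denominator of $\tau$ is nonincreasing. Thus $\tau$ is strictly increasing, and $\tau(\epsilon L)\le\epsilon^{1-\alpha}\tau(L)$ for $0<\epsilon<1$. It follows that
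\begin{equation}\label{eq:scaling}
\tau(\epsilon\ell(t))\le\epsilon^{1-\alpha}t,\qquad\ell(\epsilon^{1-\alpha}t)\ge\epsilon\ell(t)\qquad(0<\epsilon<1).
\end{equation}
In particular $\ell(t)^{1-\alpha}/t$ is nonincreasing. Recall also that $t\le\ell(t)^p$.

\begin{prp}\label{prp:F}
We have $V(t)\le C\ell(t)^{1-\alpha}$ for $t\ge1$. Moreover, there is a constant $C_1$ such that $F\le CG$ on $[0,\infty)$, where $G(0):=\varrho+1$ and
\[
G(t):=\min\Big\{m\big(\ell(t)/C_1\big),\ \frac{\ell(t)^{1-\alpha}}t\Big\}+E(t)\qquad(t>0).
\]
\end{prp}

\begin{proof}
Since $F\le C$, we may assume $t\ge1$. We write $\ell=\ell(t)$. Splitting the sum that defines $F$ and using \eqref{eq:Phi1}--\eqref{eq:Phi3}, we find
\begin{align}
F(t)&\le Cm(\kappa_1t^{1/p})+CE(t),\label{eq:F1}\\
F(s)&\le Cm(\kappa_1L)+C/L\qquad\text{if }L\ge1\text{ and }V(s)\ge L^{1-\alpha}.\label{eq:F2}
\end{align}
Also, if $L\ge1$, $t\le\kappa_2L^p$ and $V(t)\le\kappa_2L^{1-\alpha}$, then Lemma \ref{lem:surv} applies to every $i>L$ and gives
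\begin{equation}\label{eq:F3}
F(s)\ge\sum_{j\ge\max\{2,\kappa_2L\}}j\,(U(s,0)c(0))_j\ge\frac{\kappa_2}2\,m(L)\qquad(s\le t).
\end{equation}
Finally, integrating \eqref{eq:M2} gives
\begin{equation}\label{eq:F4}
\int_0^tF\le C(1+V(t)).
\end{equation}

\step{Step 1: Upper bound on $V$.}
Let $L=2\ell/\kappa_1$. If $V(t)>L^{1-\alpha}$, choose $t'<t$ with $V(t')=L^{1-\alpha}$. Integrating \eqref{eq:M1} over $[t',t]$ and using \eqref{eq:F2} and \eqref{eq:uplus}, we get
\[
V(t)\le L^{1-\alpha}+Ct\,m(2\ell)+Ct/\ell+Ct^\omega.
\]
Since $\tau(2\ell)>t$, we have $t\,m(2\ell)\le(2\ell)^{1-\alpha}$. Since $t\le\ell^p$ and $\ell\ge1$, the last two terms are at most $C\ell^{1-\alpha}$. Hence $V(t)\le C\ell^{1-\alpha}$ in all cases.

For $s\le t$ we have $U(t,0)=U(t,s)U(s,0)$, and so $F(t)\le CF(s)$. With \eqref{eq:F4}, this gives
\begin{equation}\label{eq:F5}
F(t)\le\frac Ct\int_0^tF\le C\,\frac{\ell^{1-\alpha}}t.
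\end{equation}

\step{Step 2: Lower bound on $V$.}
Suppose that $L$ satisfies the conditions for \eqref{eq:F3}. Then \eqref{eq:F4} gives $t\,m(L)\le CL^{1-\alpha}$, and also $tL^{\gamma-1}\le L^{1-\alpha}$. Adding these, $t\le C_2\tau(L)$ for some constant $C_2$.

Fix $\kappa_3\in(0,1)$ with $C_2\kappa_3^{1-\alpha}<1$. By \eqref{eq:scaling}, $L=\kappa_3\ell$ violates $t\le C_2\tau(L)$, so one of those conditions fails for this $L$. Let $A$ be a large constant. If $\ell>At^{1/p}$, then $L\ge1$ and $t\le\kappa_2L^p$, so the condition that fails is the one on $V$. Therefore
\begin{equation}\label{eq:Vlower}
V(t)\ge(\kappa_4\ell)^{1-\alpha}\qquad\text{if }\ell>At^{1/p},
\end{equation}
where $\kappa_4=\kappa_2^{1/(1-\alpha)}\kappa_3$. We also require $\kappa_4A\ge1$ and $(A/2)^p\ge2$.

\step{Step 3: Conclusion.}
If $\ell\le At^{1/p}$, then \eqref{eq:F1} gives $F(t)\le Cm(\kappa_1\ell/A)+CE(t)$.

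If $\ell>At^{1/p}$, then \eqref{eq:F2} and \eqref{eq:Vlower} give $F(t)\le Cm(\kappa_1\kappa_4\ell)+C/\ell$. In this case $L=\ell/2$ satisfies
\[
\frac{L^p}{1+L^{1-\gamma}m(L)}=\tau(L)\le t\le\frac{L^p}2.
\]
Hence $m(\ell/2)\ge L^{\gamma-1}\ge1/\ell$.

In both cases $F(t)\le Cm(\ell/C_1)+CE(t)$ for a suitable $C_1$. Together with \eqref{eq:F5}, this proves the result.
\end{proof}

\subsection{Proof of the two-sided estimate}

The function $G$ is nonincreasing, tends to $0$, and satisfies $E\le G\le\varrho+1$. For a kernel $k$ on $[0,\infty)$ put
\[
\|k\|_E=\int_0^\infty|k|/E.
\]
Since $\theta\le1$, we have $E(s+t)\ge E(s)E(t)$, and so $\|k*k'\|_E\le\|k\|_E\|k'\|_E$. If $g$ is nonincreasing and $E\le g\le\varrho+1$, splitting the convolution at $t/2$ gives
\begin{equation}\label{eq:conv}
(|k|*g)(t)\le C\|k\|_E\,g(t/2).
\end{equation}
Note that $\|E^2\|_E\le C$, and so $\|R\|_E\le C$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
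We prove \eqref{eq:upper} in three steps, and then \eqref{eq:lower}.

\step{Step 1: Decay once $u$ is small.}
We claim that there is a constant $\epsilon>0$ such that, if $|u|\le\epsilon$ on $[t_0,\infty)$, then
\begin{equation}\label{eq:local}
|u(t_0+t)|\le CG(t/2)\qquad(t\ge0).
\end{equation}
Here $\epsilon$ and $C$ do not depend on $t_0$. Let $v(t)=u(t_0+t)$. Equation \eqref{eq:Volterra} can be written as $v+K_0*v=-g-h$, where
\begin{align*}
g(t)&=F(t_0+t)-F^\Q(t_0+t)+\int_0^{t_0}K(t_0+t,s)u(s)\d s,\\
h(t)&=\int_0^t\big(K(t_0+t,t_0+s)-K_0(t-s)\big)v(s)\d s.
\end{align*}
By Proposition \ref{prp:F} and \eqref{eq:K1}, $|g(t)|\le CG(t)+C\int_t^\infty E^2\le CG(t)$. By \eqref{eq:K1} and \eqref{eq:K2}, $|h|\le k_\epsilon*|v|$ with
\[
k_\epsilon(t)=C\min\big\{E(t)^2,\ \epsilon(1+t)^{1+2/p}\big\}.
\]
Since $v=-(g+h)+R*(g+h)$, we obtain
\[
|v|\le C(G+R*G)+k*|v|,\qquad k:=k_\epsilon+R*k_\epsilon.
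\]
By dominated convergence, $\|k_\epsilon\|_E\to0$ as $\epsilon\to0$. We fix $\epsilon$ so that $\|k\|_E\le1/2$. As $v$ is bounded, iterating the inequality gives $|v|\le CG+\Gamma*G$ for a kernel $\Gamma$ with $\|\Gamma\|_E\le C$. Now \eqref{eq:conv} yields \eqref{eq:local}.

\step{Step 2: The time needed for $u$ to become small.}
We use the monotonicity of $H$, followed by \eqref{eq:Hbounds}, \eqref{eq:M3}, \eqref{eq:M1} and \eqref{eq:uplus}. For $t\ge1$ this gives
\[
u(t)^2\le\frac Ct\int_0^tH(c(s))\d s\le\frac Ct\int_0^t\|c(s)-\Q\|\d s
\le\frac Ct\int_0^tG+Ct^{-1/2}.
\]
For $\epsilon_1>0$ let $t_1=\inf\{t\ge0:G(t)\le\epsilon_1\}$, and for $B\ge1$ let $t_0=B(1+t_1)$. Then
\[
u(t)^2\le C\big(\epsilon_1+B^{-1}+B^{-1/2}\big)\qquad(t\ge t_0).
\]
We fix $\epsilon_1$ and $B$ so that the right hand side is at most $\epsilon^2$. Both depend only on the coefficients and on $\varrho$.

\step{Step 3: The upper bound.}
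For $t\ge2t_0$, \eqref{eq:local} gives $|u(t)|\le CG(t/4)$. For $t<2t_0$ we have $t/(4B)<\max\{1,t_1\}$, so that $G(t/(4B))\ge\min\{E(1),\epsilon_1\}$. Since $|u|\le\varrho$, we conclude that
\[
|u(t)|\le CG\big(t/(4B)\big)\qquad\text{for all }t\ge0.
\]
By \eqref{eq:M3} and \eqref{eq:conv}, $\|c(t)-\Q\|\le CG(t/(8B))$. Finally, \eqref{eq:scaling} gives $\ell(t)\ge\ell(t/(8B))\ge\kappa\ell(t)$, and \eqref{eq:upper} follows.

\step{Step 4: The lower bound.}
Let $t\ge1$ and $L=C_3\ell(t)$. By Proposition \ref{prp:F} and $t\le\ell(t)^p$, the conditions for \eqref{eq:F3} hold if the constant $C_3$ is large. We also take $\kappa_2C_3\ge2$. Since the last term in \eqref{eq:crep} is nonnegative,
\begin{equation}\label{eq:taillower}
\sum_{j\ge\kappa_2L}jc_j(t)\ge\frac{\kappa_2}2\,m(L).
\end{equation}
On the other hand, $\kappa_2L\ge t^{1/p}$, so \eqref{eq:Qsize} gives
\[
\sum_{j\ge\kappa_2L}j\Q_j\le C\exp(-\kappa t^{\gamma/p})\le C\exp(-\kappa t^\theta).
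\]
Subtracting these two bounds proves \eqref{eq:lower}.
\end{proof}

\begin{rem}\label{rem:H}
If $\gamma=1$, Theorem \ref{thm:main} also holds with $H(c(t))$ in place of $\|c(t)-\Q\|$. The upper bound follows from \eqref{eq:Hbounds}. For the lower bound, combine \eqref{eq:taillower} with Young's inequality $\eta jc_j\le\Q_j\varphi(c_j/\Q_j)+e^{\eta j}\Q_j$, for a small $\eta>0$. In particular $H(c(t))\asymp t^{-k/(1-\alpha)}$ when $m(L)\asymp L^{-k}$, so the exponent in \cite{CEL17} cannot be improved.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In this proof constants may depend on the solution, and $L$ is large. At the time $t=\tau(L)/2$ we have $\ell(t)\le L$. So \eqref{eq:lower} gives a constant $C_4\ge2$ such that
\begin{equation}\label{eq:converse}
m(C_4L)\le C\|c(t)-\Q\|+Ce^{-\lambda t^\theta}\qquad\text{for }t=\tau(L)/2.
\end{equation}

(1) The moment condition is equivalent to $m(L)=O(\exp(-\nu L^{\beta p}))$ for some $\nu>0$. It is sufficient by \eqref{eq:upper} and $\ell(t)\ge t^{1/p}$. Conversely, the assumed decay and \eqref{eq:converse} give $m(C_4L)\le C\exp(-\kappa\tau(L)^\beta)$. Since $\tau(L)\ge L^{1-\alpha}/(1+\varrho)$, it follows that $m(L)=o(1/L)$. Hence $\tau(L)\ge L^p/2$ for large $L$, and the same inequality gives the required bound on $m$.

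(2) Let $n=1-\alpha+\min\{k,1-\gamma\}$, so that $r=k/n$. If $m(L)=O(L^{-k})$, then $\tau(L)\ge\kappa L^n$, and so $\ell(t)\le Ct^{1/n}$. If $k\ge1-\gamma$, then $n=p$ and the first term of the minimum in \eqref{eq:upper} is $O(t^{-r})$. If $k<1-\gamma$, the second term is $O(t^{-r})$. If in addition $m(L)\ge\kappa L^{-k}$, then \eqref{eq:lower} gives the matching lower bound.

Conversely, if $\|c(t)-\Q\|=O(t^{-r})$, then \eqref{eq:converse} gives
\[
m(C_4L)\le C\tau(L)^{-r}\le CL^{-rp}+Cm(L)^rL^{-r(1-\alpha)}.
\]
Note that $rp\ge k$ and $r(1-\alpha)\ge k(1-r)$. Using Young's inequality if $r<1$, and $m\le\varrho$ if $r\ge1$, we obtain
\[
m(C_4L)\le\tfrac12C_4^{-k}m(L)+CL^{-k}
\]
for large $L$. By iteration, $L^km(L)$ is bounded.
\end{proof}

\subsection{Optimality at the critical mass}

We show that clusters of size much larger than $t^{1/p}$ cannot reach their equilibrium concentration by time $t$.

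\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $A,B\ge1$ be constants to be chosen; $C$ and $\kappa$ will not depend on them. For large $t$, set
\[
L=\lceil At^{1/p}\rceil,\qquad N=\lfloor\kappa_5L\rfloor,\qquad\eta=BL^{\alpha+\gamma-1},
\]
where $\kappa_5$ is so small that $y_N\le y_L/2$. Since $\gamma<1$, for large $t$ we have $\eta/a_j\le1$ and $\delta_j\ge0$ for all $j\ge N$.

Let $\psi_j=\exp(\eta(y_j-y_N)_+)$. Then $(\A_r\psi)_j=0$ for $j<N$, and $(\A_r\psi)_N\le2\varrho\eta$. For $j>N$, \eqref{eq:y} and $e^x\le1+x+x^2$ give
\[
(\A_r\psi)_j\le\big(\eta u_+(r)+C\eta^2L^{-\alpha}\big)\psi_j.
\]
We stop the chain when it reaches $L$, and apply Dynkin's formula and Gronwall's lemma. For $i\le N$ and $s\le t$ this gives
\[
\PP_{s,i}(X_t=L)\le(1+2\varrho\eta t)\exp\big(-\tfrac12\eta y_L+C_0\eta t^\omega+C\eta^2L^{-\alpha}t\big).
\]
The three terms in the exponent satisfy
\[
\eta y_L\ge\kappa BL^\gamma,\qquad\eta t^\omega=o(L^\gamma),\qquad\eta^2L^{-\alpha}t\le B^2A^{-p}L^\gamma.
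\]
Take $A^p$ to be a large multiple of $B$. The probability is then at most $\exp(-\kappa BL^\gamma)$ for large $t$. By \eqref{eq:crep},
\[
c_L(t)\le m(N)+(\varrho+a_1\varrho^2t)\exp(-\kappa BL^\gamma).
\]
By \eqref{eq:Qsize}, $\Q_L\ge\exp(-C_5L^\gamma)$ for some constant $C_5$. The assumption on $m$ gives $m(N)=o(\Q_L)$. Fixing $B$ with $\kappa B>C_5$, we get $c_L(t)\le\Q_L/2$ for large $t$. Therefore
\[
\|c(t)-\Q\|\ge\tfrac12L\Q_L\ge\exp\big(-C_5(2A)^\gamma t^{\gamma/p}\big).\qedhere
\]
\end{proof}

\appendix

\section{Sums involving the equilibrium and Hardy's inequality}

\begin{lem}\label{lem:sums}
For every $k\in\mathbb R$, uniformly in $i\ge1$,
\begin{gather}
e^{-Ci^\gamma}\le\Q_i\le Ce^{-\kappa i^\gamma},\label{eq:Qsize}\\
\sum_{j>i}j^k\Q_j\asymp i^{k+1-\gamma}\Q_i,\qquad
\sum_{j\le i}\frac1{a_j\Q_j}\asymp\frac{i^{1-\alpha-\gamma}}{\Q_i}.\label{eq:tailsum}
\end{gather}
Moreover, every real sequence $f$ satisfies
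\begin{equation}\label{eq:Hardy}
\sum_{i\ge1}i^{\gamma-p}\Q_i(f_i-f_1)^2\le C\sum_{i\ge1}a_i\Q_i(f_{i+1}-f_i)^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:DB} and Hypothesis \ref{hyp}, $\log(\Q_j/\Q_{j+1})\asymp j^{\gamma-1}$ for large $j$. Summing gives \eqref{eq:Qsize}.

Let $v_j=j^{k+1-\gamma}\Q_j$. Since $1/j=o(j^{\gamma-1})$, we also have $\log(v_j/v_{j+1})\asymp j^{\gamma-1}$ for large $j$. Hence $v_j-v_{j+1}\asymp(j+1)^k\Q_{j+1}$, and summing over $j\ge i$ proves the first estimate in \eqref{eq:tailsum}. In the same way, $v_j=j^{1-\alpha-\gamma}/\Q_j$ tends to infinity and satisfies $v_j-v_{j-1}\asymp1/(a_j\Q_j)$ for large $j$. This proves the second. Finitely many indices affect only the constants.

The discrete Hardy inequality (\cite{Mi99}; see also \cite[Appendix A]{CL13}) states that, for positive weights $\mu_i$ and $\nu_i$,
\[
\sum_i\mu_i\Big(\sum_{j\le i}g_j\Big)^2\le4\sup_{n\ge1}\Big(\sum_{j\ge n}\mu_j\sum_{j\le n}\frac1{\nu_j}\Big)\sum_i\nu_ig_i^2.
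\]
Take $\mu_i=(i+1)^{\gamma-p}\Q_{i+1}$, $\nu_i=a_i\Q_i$ and $g_i=f_{i+1}-f_i$. By \eqref{eq:tailsum}, the expression in the supremum is at most $Cn^{1-p}n^{1-\alpha-\gamma}=C$.
\end{proof}

\section{The resolvent of a log-convex kernel}

The following fact is classical (see \cite{GLS90} for the general theory). We include the short proof.

\begin{lem}\label{lem:resolvent}
Let $K_0\in C^1([0,\infty))$ be positive, nonincreasing and log-convex. Then the solution of $R+K_0*R=K_0$ satisfies $0<R\le K_0$.
\end{lem}

\begin{proof}
The solution is $C^1$ and $R(0)=K_0(0)>0$. Write $K_0'=-kK_0$, where $k$ is nonnegative and nonincreasing. As long as $R\ge0$ on $[0,t]$,
\begin{align*}
R'(t)+K_0(0)R(t)&=-k(t)K_0(t)+\int_0^tk(t-s)K_0(t-s)R(s)\d s\\
&\ge k(t)\big((K_0*R)(t)-K_0(t)\big)=-k(t)R(t)\ge-k(0)R(t).
\end{align*}
By Gronwall's lemma, $R$ never reaches zero. Hence $R>0$, and $R=K_0-K_0*R\le K_0$.
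\end{proof}

\end{document}
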